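\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\frK}{\mathfrak{K}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmZ}{\mathrm{Z}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\dg}{\mathrm{dg}}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Split complexes and the characteristic spectral sequence for Hochschild cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

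\begin{document}

\maketitle

\renewcommand{\abstractname}{\vspace{-2\baselineskip}}

\begin{abstract}
\noindent
Neumann and Szymik constructed a spectral sequence that passes from the Hochschild cohomology of a homology category to that of the differential graded category behind it, with the characteristic homomorphism on its edge. We derive their theorem from the fact that the equation $\delta h\delta=\delta$ can be solved over a field. No K\"unneth or universal coefficient theorem is needed, and the same argument applies to shift-invariant cochains. Two examples show that the convergence is only conditional in general, and that the variant for categories with an automorphism requires a hypothesis.

\vspace{\baselineskip}
\noindent MSC: 16E40, 18G40

\vspace{\baselineskip}
\noindent Keywords: Hochschild cohomology, graded center, spectral sequence, split complex
\end{abstract}


\section*{Introduction}

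A Hochschild class of a differential graded category~$\bfA$ acts on every object of the homology category~$\rmH_\bullet\bfA$, and these actions assemble into the characteristic homomorphism
\[
\chi\colon\HH_{\dg}^t(\bfA)\longrightarrow\rmZ_{\gr}^t(\rmH_\bullet\bfA)
\]
to the graded center. Forms of this map occur in the work of Lowen--Van den Bergh~\cite{LVdB}, Buchweitz--Flenner~\cite{BF}, Lowen~\cite{Lowen}, and Briggs--G\'elinas~\cite{BrG}. Neumann and Szymik~\cite[Thms.~6.1 and~6.3]{NS} recognized it as the edge homomorphism, for~$M=\bfA$, of a spectral sequence
\[
\HH_{\gr}^s(\rmH_\bullet\bfA\,;\,\Sigma^t\rmH_\bullet M)\Longrightarrow\HH_{\dg}^{s+t}(\bfA\,;\,M)
\]
that exists for every bimodule~$M$. See Kuribayashi~\cite[Thm.~3.1]{Kuribayashi} for the earlier case of cochain algebras, Benson--Greenlees~\cite[Sec.~5]{BeG} for~$\mathrm{A}_\infty$ algebras, and Phimister~\cite{Phimister} for cyclic analogues.

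The aim of this note is to prove that theorem with less input. We keep the filtration of~\cite{NS}, by the number of arguments of a cochain, and simplify the only step that is not formal: the identification of the first page with its differential. In~\cite{NS}, homology is moved in turn past a product, a space of homomorphisms, and an iterated tensor product. This takes the universal coefficient theorem and the K\"unneth theorem, and the composite of the three isomorphisms has to respect the Hochschild differential. Here one operator replaces all three steps. Choose~$h$ with~$\delta h\delta=\delta$ and put~$e=1-\delta h-h\delta$. Inserting~$e$ into an argument or into the value of a closed cochain does not change its class. Once~$e$ has been inserted everywhere, the cochain depends only on what it does on homology. This is Proposition~\ref{prop:columns}, from which Theorem~\ref{thm:main} follows.

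The ingredients are classical. The equation~$\delta h\delta=\delta$ defines split complexes in Weibel~\cite[Sec.~1.4]{Weibel}, and splittings also underlie the usual proofs of the two theorems that we bypass. Applying a homotopy to one factor at a time is the tensor trick of perturbation theory, see Gugenheim--Lambe--Stasheff~\cite{GLS}. The proof in~\cite{NS} is already brief once its inputs are granted, so the saving lies in those inputs: our proof of Theorem~\ref{thm:main} quotes no result beyond linear algebra.

Two points in the statement need care. First, the kind of convergence is not specified in~\cite{NS}. We prove conditional convergence in the sense of Boardman~\cite{Boardman}, as do Benson and Greenlees in their setting, and we show that strong convergence can fail. Second,~\cite{NS} asserts an extension to categories with an automorphism. For an arbitrary automorphism, the asserted description of the second page is false. Theorem~\ref{thm:auto} gives what is true for all automorphisms, and it gives the whole assertion for a class that includes the parity functor and the shift of bounded complexes, the two kinds used in~\cite{NS}.

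The text is arranged as follows. Sections~\ref{sec:split} and~\ref{sec:cochains} fix the notation for splittings and for cochains. Section~\ref{sec:ss} contains the proof. Section~\ref{sec:auto} adds automorphisms, and Section~\ref{sec:examples} presents the two counterexamples, on which nothing else depends.


\section{Differentials and splittings}\label{sec:split}

We work over a field~$\frK$. Complexes are~$\bbZ$--graded, with no boundedness or finiteness assumption, and their differential~$\delta$ lowers degrees by one. A map has \emph{upper degree}~$t$ if it lowers degrees by~$t$. The class of a cycle~$z$ is written~$[z]$.

A \emph{splitting} of a complex~$V$ is a linear map~$h\colon V\to V$ that raises degrees by one and satisfies~$\delta h\delta=\delta$. One always exists: choose preimages under~$\delta$ for a homogeneous basis of the boundaries, and extend linearly to~$V$. The operator~$e=1-\delta h-h\delta$ then satisfies
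\begin{equation}\label{eq:e}
\delta e=0,\qquad e\delta=0,\qquad [ez]=[z]\quad\text{for all cycles }z.
\end{equation}
Indeed, the first two expressions both equal~$\delta-\delta h\delta$, and~$ez=z-\delta hz$.


\section{Hochschild cochains and centers}\label{sec:cochains}

Let~$\bfA$ be a small differential graded category and~$M$ a differential graded bimodule over it. For~$s\geqslant0$, the Hochschild cochains with~$s$ arguments and of upper degree~$t$ form the space
\[
\rmC^{s,t}(\bfA\,;\,M)=\prod_{x_0,\dots,x_s}\Hom\bigl(\bfA(x_1,x_0)\otimes\dots\otimes\bfA(x_s,x_{s-1}),M(x_s,x_0)\bigr)^t.
\]
These spaces carry two commuting differentials. The internal one is~$\delta=\delta_0+\dots+\delta_s$, where~$\delta_0\varphi=\delta\circ\varphi$ and, for~$j\geqslant1$,
\[
(\delta_j\varphi)(a_1,\dots,a_s)=-(-1)^{t+|a_1|+\dots+|a_{j-1}|}\varphi(a_1,\dots,\delta a_j,\dots,a_s).
\]
We say that~$\varphi$ is \emph{closed} if~$\delta\varphi=0$. The Hochschild differential is
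\begin{align*}
(b\varphi)(a_1,\dots,a_{s+1})={}&(-1)^{t|a_1|}a_1\varphi(a_2,\dots,a_{s+1})
+\sum_{j=1}^s(-1)^j\varphi(\dots,a_ja_{j+1},\dots)\\
&+(-1)^{s+1}\varphi(a_1,\dots,a_s)a_{s+1}.
\end{align*}
The total complex has~$\Tot^n=\prod_s\rmC^{s,n-s}$ and differential~$D=b+(-1)^s\delta$. Its cohomology is~$\HH_{\dg}^n(\bfA\,;\,M)$. We write~$\varphi_s$ for the component of~$\varphi\in\Tot$ in the~$s$--th column, and we omit~$M$ from the notation if~$M=\bfA$.

For the graded category~$\rmH_\bullet\bfA$ and its bimodule~$\rmH_\bullet M$, only the differential~$b$ remains. Its cohomology at~$\rmC^{s,t}(\rmH_\bullet\bfA\,;\,\rmH_\bullet M)$ is denoted by~$\HH_{\gr}^s(\rmH_\bullet\bfA\,;\,\Sigma^t\rmH_\bullet M)$. For~$s=0$ and~$M=\bfA$, it consists of the families of endomorphisms~$\psi(x)$ of upper degree~$t$ such that
\[
\psi(y)\,a=(-1)^{t|a|}a\,\psi(x)
\]
for all~$a\colon x\to y$ in~$\rmH_\bullet\bfA$. This is the \emph{graded center}~$\rmZ_{\gr}^t(\rmH_\bullet\bfA)$.

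If~$D\varphi=0$, then~$\delta\varphi_0=0$ and~$b\varphi_0=\delta\varphi_1$. For~$M=\bfA$, this shows that the classes~$[\varphi_0(x)]$ are defined and central. The \emph{characteristic homomorphism} is
\begin{equation}\label{eq:chi}
\chi[\varphi]=\bigl(\,[\varphi_0(x)]\mid x\in\bfA\,\bigr),
\end{equation}
compare~\cite{LVdB} and~\cite[Sec.~4.3]{Lowen}.


\section{The spectral sequence}\label{sec:ss}

We first compute the cohomology of the columns. The rest is valid for any double complex in the right half-plane.

\subsection{The columns}

A closed cochain~$\varphi$ can be evaluated on homology classes:
\[
(\ev\varphi)([a_1],\dots,[a_s])=[\varphi(a_1,\dots,a_s)].
\]
To see this, read the formula for~$\delta$. It shows that the value of~$\varphi$ on a tuple of cycles is a cycle, and that this value is a boundary if one of the~$a_j$ is a boundary or if~$\varphi$ lies in the image of~$\delta$. Since products in homology are formed on representatives, we have~$\ev(b\varphi)=b(\ev\varphi)$.

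\begin{proposition}\label{prop:columns}
Evaluation is an isomorphism
\[
\rmH^t\bigl(\rmC^{s,\bullet}(\bfA\,;\,M),\delta\bigr)\cong\rmC^{s,t}(\rmH_\bullet\bfA\,;\,\rmH_\bullet M).
\]
\end{proposition}

\begin{proof}
Choose splittings~$h$ of all the complexes~$\bfA(x,y)$ and~$M(x,y)$. Given a cochain~$\psi$ on the right hand side, put
\[
\psi^\sharp(a_1,\dots,a_s)=e\bigl(\text{any cycle in the class }\psi([ea_1],\dots,[ea_s])\bigr).
\]
By~\eqref{eq:e}, this is a well-defined cochain, every~$\delta_j$ annihilates it, and~$\ev(\psi^\sharp)=\psi$. So evaluation is surjective.

For injectivity, put~$e_0\varphi=e\circ\varphi$ and~$h_0\varphi=h\circ\varphi$, and for~$j\geqslant1$ put
\begin{align*}
(e_j\varphi)(a_1,\dots,a_s)&=\varphi(a_1,\dots,ea_j,\dots,a_s),\\
(h_j\varphi)(a_1,\dots,a_s)&=(-1)^{t+|a_1|+\dots+|a_{j-1}|}\varphi(a_1,\dots,ha_j,\dots,a_s).
\end{align*}
For~$i\neq j$, the signs make~$\delta_i$ and~$h_j$ anticommute. For~$i=j$, they cancel, and~$\delta_jh_j+h_j\delta_j$ applies~$\delta h+h\delta=1-e$ in position~$j$. Hence~$\delta h_j+h_j\delta=1-e_j$, so that each~$e_j$ sends a closed cochain to a cohomologous one. A closed cochain~$\varphi$ is therefore cohomologous to
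\[
e_0e_1\cdots e_s\varphi=(\ev\varphi)^\sharp,
\]
which is zero if~$\ev\varphi$ is.
\end{proof}

\subsection{The pages and the edge}\label{sec:pages}

The following construction is the standard one~\cite[Ch.~XV]{CE}, \cite[Secs.~9 and~10]{Boardman}, and it is included so that the proof is complete. Let~$F^s\subseteq\Tot$ be the subcomplex of the elements that vanish in the columns to the left of~$s$. For~$r\geqslant1$, define subspaces~$B_r^s\subseteq Z_r^s$ of the~$s$--th column by
\begin{align*}
Z_r^s&=\{\,\varphi_s\mid\varphi\in F^s,\ D\varphi\in F^{s+r}\,\},\\
B_r^s&=\{\,(D\psi)_s\mid\psi\in F^{s-r+1},\ D\psi\in F^s\,\},
\end{align*}
and let~$\rmE_r^s=Z_r^s/B_r^s$, graded by~$t$. Suppose that~$\varphi\in F^s$ and~$D\varphi\in F^{s+r}$. The conditions~$\varphi_s\in Z_{r+1}^s$ and~$(D\varphi)_{s+r}\in B_r^{s+r}$ are equivalent, because both say that~$D(\varphi-\psi)\in F^{s+r+1}$ for some~$\psi\in F^{s+1}$. Thus~$\varphi_s\mapsto(D\varphi)_{s+r}$ defines the isomorphism in
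\[
d_r\colon\rmE_r^s\twoheadrightarrow Z_r^s/Z_{r+1}^s\cong B_{r+1}^{s+r}/B_r^{s+r}\hookrightarrow\rmE_r^{s+r}.
\]
The kernel of~$d_r$ is~$Z_{r+1}/B_r$ and its image is~$B_{r+1}/B_r$, so its cohomology is~$\rmE_{r+1}$. The page~$\rmE_1$ is the cohomology of the columns, and~$d_1$ is induced by~$b$. Since~$B_r^0=B_1^0$ for all~$r$, we have~$\rmE_r^0\subseteq\rmE_2^0$ for~$r\geqslant2$. The \emph{edge homomorphism}~$\rmH^t(\Tot)\to\rmE_2^{0,t}$ sends~$[\varphi]$ to the class of~$\varphi_0$.

As~$F^0=\Tot$, \emph{conditional convergence} to~$\rmH^\bullet(\Tot)$ means that~$\lim$ and~$\lim^1$ of the tower~$\rmH^\bullet(F^s)$ vanish~\cite[Def.~5.10]{Boardman}. These are the kernel and the cokernel of~$1-\sigma$ on~$\prod_{s\geqslant0}\rmH^\bullet(F^s)=\rmH^\bullet(\prod_{s\geqslant0}F^s)$, where~$\sigma$ is given by the inclusions~$F^{s+1}\subseteq F^s$. They do vanish, since~$1-\sigma$ is invertible on the complex~$\prod_{s\geqslant0}F^s$ itself: the series~$1+\sigma+\sigma^2+\cdots$ is finite in each column.

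We have arrived at the theorem of Neumann and Szymik.

\begin{theorem}\label{thm:main}
Let~$\bfA$ be a small differential graded category over a field, and let~$M$ be a bimodule over~$\bfA$. There is a right half-plane spectral sequence with differentials~$\rmE_r^{s,t}\to\rmE_r^{s+r,t-r+1}$ and second page
\[
\rmE_2^{s,t}\cong\HH_{\gr}^s(\rmH_\bullet\bfA\,;\,\Sigma^t\rmH_\bullet M)
\]
that converges conditionally to~$\HH_{\dg}^{s+t}(\bfA\,;\,M)$. For~$M=\bfA$, its edge homomorphism is the characteristic homomorphism~$\HH_{\dg}^t(\bfA)\to\rmZ_{\gr}^t(\rmH_\bullet\bfA)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:columns}, evaluation identifies~$(\rmE_1,d_1)$ with the Hochschild complex of~$\rmH_\bullet\bfA$ with coefficients in~$\rmH_\bullet M$. This gives~$\rmE_2$. The edge homomorphism becomes~$[\varphi]\mapsto\ev\varphi_0$, which is~\eqref{eq:chi}.
\end{proof}

The identification of the second page is natural, because the splittings play no part in the definition of~$\ev$.

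\begin{remark}\label{rem:strong}
Boardman~\cite[Thm.~7.1]{Boardman} proves that a conditionally convergent spectral sequence of this shape converges strongly if~$\lim_r^1Z_r^{s,t}=0$ for all~$s$ and~$t$. Strong convergence means that the induced filtration of the target is complete and Hausdorff, with quotients~$\rmE_\infty^s=\bigcap_rZ_r^s/\bigcup_rB_r^s$. The condition holds if the spectral sequence degenerates at some page, or if every~$\rmE_2^{s,t}$ is finite-dimensional. Example~\ref{ex:convergence} shows that some condition is needed.
\end{remark}


\section{Automorphisms}\label{sec:auto}

Let~$U$ be an automorphism of the differential graded category~$\bfA$. A cochain with coefficients in~$\bfA$ is \emph{invariant} if
\[
\varphi(Ua_1,\dots,Ua_s)=U\varphi(a_1,\dots,a_s),
\]
which for~$s=0$ means~$\varphi(Ux)=U\varphi(x)$. The invariant cochains form a double complex, with total cohomology~$\HH_{\dg}^\bullet(\bfA,U)$. The invariant cochains of the homology category likewise define groups~$\HH_{\gr}^{s,t}(\rmH_\bullet\bfA,\rmH_\bullet U)$, and for~$s=0$ these are the invariant parts~$\rmZ_{\gr}^t(\rmH_\bullet\bfA,\rmH_\bullet U)$ of the graded center.

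\begin{remark}
In~\cite{NS}, invariance is written as~$\varphi(Ta_1,\dots,Ta_s)=(-1)^tT\varphi(a_1,\dots,a_s)$. This is our condition for~$Ta=(-1)^{|a|}Ua$. Such a~$T$ anticommutes with~$\delta$, as do the parity functor (where~$U=\id$) and the shift. The signed condition has to be read in this way to define a subcomplex: for~$T=\id$, it would select the cochains with~$t$ even.
\end{remark}

\begin{theorem}\label{thm:auto}
For every~$(\bfA,U)$, there is a spectral sequence that converges conditionally to~$\HH_{\dg}^{s+t}(\bfA,U)$, together with a homomorphism
\[
\ev\colon\rmE_2^{s,t}\longrightarrow\HH_{\gr}^{s,t}(\rmH_\bullet\bfA,\rmH_\bullet U)
\]
that carries the edge homomorphism to the characteristic homomorphism
\[
\HH_{\dg}^t(\bfA,U)\longrightarrow\rmZ_{\gr}^t(\rmH_\bullet\bfA,\rmH_\bullet U).
\]
If the complexes~$\bfA(x,y)$ have splittings with~$hU=Uh$, then~$\ev$ is an isomorphism.
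\end{theorem}

\begin{proof}
Apply Section~\ref{sec:pages} to the invariant cochains. Evaluation preserves invariance and commutes with~$b$, and the edge is again given by~\eqref{eq:chi}. If~$hU=Uh$, then~$\psi\mapsto\psi^\sharp$ and the operators~$h_j$ and~$e_j$ preserve invariance as well, so the proof of Proposition~\ref{prop:columns} applies unchanged.
\end{proof}

The powers of~$U$ define an action of~$\bbZ$, and the hypothesis can be checked on stabilizers.

\begin{proposition}\label{prop:average}
Suppose that the stabilizer of each pair~$(x,y)$ of objects acts on~$\bfA(x,y)$ through a finite group whose order is invertible in~$\frK$. Then there are splittings with~$hU=Uh$.
\end{proposition}

\begin{proof}
The solutions of~$\delta h\delta=\delta$ form an affine space that is stable under conjugation by automorphisms of the complex. For one pair in each orbit, choose a solution and average it over the finite group. Then transport the result along the orbit.
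\end{proof}

This covers~$U=\id$, and every~$U$ of finite order invertible in~$\frK$. It also covers the shift on a category of complexes that are bounded on at least one side, such as bounded complexes of finitely generated projective modules. A non-zero complex of this kind differs from all of its proper shifts, so the stabilizer of~$(x,y)$ is trivial unless~$\bfA(x,y)=0$.


\section{Exterior algebras}\label{sec:examples}

The two examples in this section show that the qualifications in Theorems~\ref{thm:main} and~\ref{thm:auto} cannot be removed. The first realizes a familiar kind of tower, with an element that lifts to every stage but not to the limit.

\begin{example}\label{ex:convergence}
Let~$\bfA=\frK[\epsilon]/(\epsilon^2)$ with~$|\epsilon|=1$ and zero differential. Define a bimodule in non-negative degrees by
\[
M_0=M_1=\frK,\qquad M_{2j}=M_{2j+1}=z^j\frK[z]\quad(j\geqslant1).
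\]
On the left,~$\epsilon$ acts as the identity~$M_{2j}\to M_{2j+1}$, and on the right it acts as zero. The differential~$M_{2j+2}\to M_{2j+1}$ is the inclusion for~$j\geqslant1$, and it is evaluation at~$z=1$ for~$j=0$. Both~$\delta$ and~$\epsilon$ vanish on elements of odd degree. In particular, we have~$\rmE_1^{0,0}=\rmH_0M=\frK$.

For~$\varphi\in\Tot^0$, put~$m_s=\varphi_s(\epsilon,\dots,\epsilon)\in M_{2s}$. Then
\[
(D\varphi)_{s+1}(\epsilon,\dots,\epsilon)=(-1)^s(\epsilon m_s-\delta m_{s+1}).
\]
If~$D\varphi=0$, it follows that~$m_0=m_1(1)$ and~$m_1=m_2=\cdots$ as polynomials. Then~$m_1$ is divisible by every power of~$z$, so~$m_1=0$ and~$m_0=0$. The edge homomorphism is therefore zero in degree~$0$.

Now fix~$r\geqslant1$ and take~$m_0=1$, $m_1=\dots=m_r=z^r$, and~$m_s=0$ for~$s>r$. Let~$\varphi$ have these values and vanish whenever an argument is~$1$. Then~$D\varphi$ also vanishes whenever an argument is~$1$, and the displayed formula gives~$D\varphi\in F^{r+1}$. Thus~$\rmE_\infty^{0,0}=\frK$, although no non-zero element of it comes from~$\HH_{\dg}^0(\bfA\,;\,M)$.

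The same happens with diagonal coefficients for the trivial square-zero extension~$\bfA\oplus M$. Indeed, the inclusions and projections of the two summands make~$\rmC(\bfA\,;\,M)$ a retract of the double complex~$\rmC(\bfA\oplus M)$.
\end{example}

\begin{example}\label{ex:auto}
Let~$\bfA$ be the exterior algebra on generators~$u$ and~$v$ of degree~$1$, with~$\delta u=1$ and~$\delta v=0$. Define~$U$ by~$Uu=u+v$ and~$Uv=v$. Since the unit is a boundary, we have~$\rmH_\bullet\bfA=0$, and all the groups~$\HH_{\gr}^{s,t}(\rmH_\bullet\bfA,\rmH_\bullet U)$ vanish.

The unit is also an invariant cochain with no arguments, and~$D1=0$. If~$1=D\varphi$ for an invariant~$\varphi$, then~$1=\delta\varphi_0$ for an invariant element~$\varphi_0$ of degree~$1$. But such an element is a multiple of~$v$, and so it is a cycle. Hence~$\HH_{\dg}^0(\bfA,U)\neq0$. By Remark~\ref{rem:strong}, no spectral sequence of the shape considered here can have the groups~$\HH_{\gr}^{s,t}(\rmH_\bullet\bfA,\rmH_\bullet U)$ as its second page and converge to~$\HH_{\dg}^\bullet(\bfA,U)$, even conditionally.
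\end{example}


\end{document}
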